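\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The Four Function Theorem for Power Means\\ Through One-Dimensional Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Madiman, Melbourne and Roberto: two equally weighted power means of real orders $\alpha,\beta$ satisfy a four-function inequality exactly when $0\leq\alpha+\beta\leq2$. Quantile functions and induction on the dimension reduce the theorem to a scalar inequality. We write the two sides of that inequality as integrals over the same interval, and read off the sharp range from the integrands. The proof uses no Brenier maps, regularity theory, matrix inequalities or entropy.
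\end{abstract}

\section{Introduction}

We revisit a family of inequalities that links two four-function theorems. The first is due to Ahlswede and Daykin \cite{AD}, and in its continuous form to Batty and Bollmann \cite{BB}; it involves the minimum and maximum of two points. The second is due to Cordero-Erausquin and Maurey \cite{CM} and involves arithmetic means.

To describe the family, write
\[
M_q(x,y)=\left(\frac{x^q+y^q}{2}\right)^{1/q}\quad(q\neq0),
\qquad M_0(x,y)=\sqrt{xy}
\]
for the power means of $x,y>0$, and apply them to vectors one coordinate at a time. Madiman, Melbourne and Roberto found all pairs of real orders for which a four-function theorem holds.

\begin{thm}[{Madiman--Melbourne--Roberto \cite[Theorem 1.1]{MMR}}]\label{thm:main}
Suppose that $\alpha,\beta\in\mathbb R$ and $0\leq\alpha+\beta\leq2$. For every $d\geq1$ and all integrable $f_1,f_2,f_3,f_4\colon(0,\infty)^d\to[0,\infty)$, the hypothesis
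\[
f_1(x)f_2(y)\leq f_3(M_\alpha(x,y))\,f_4(M_\beta(x,y))
\qquad\text{for all }x,y\in(0,\infty)^d
\]
implies
\[
\int f_1\int f_2\leq\int f_3\int f_4 .
\]
If instead $\alpha+\beta\notin[0,2]$, there is a counterexample with $d=1$.
\end{thm}

The proof in \cite{MMR}, which is the only earlier one we know, has two parts. The first reduces the theorem to a scalar inequality by way of an entropy inequality for the Brenier coupling in $\mathbb R^d$. It relies on Caffarelli's boundary regularity theory, a determinant bound, approximation of measures in entropy and Wasserstein distance, stability of optimal plans, and the Gibbs variational formula. The second part proves the scalar inequality. There one shows that $q\mapsto q^{-1}\log\cosh(qu)$ is increasing, concave and subadditive on $[0,\infty)$, regroups the terms, and distinguishes two cases.

We simplify both parts. For the first, the classical proof of the Pr\'ekopa--Leindler inequality suffices, together with one use of Cauchy--Schwarz. For the second, we observe that with $\sigma=\alpha+\beta$ and $\delta=\alpha-\beta$ the scalar inequality says precisely that
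\begin{equation}\label{eq:key}
\int_0^u\frac{2\sinh\sigma s}{\cosh\sigma s+\cosh\delta s}\,ds
\;\geq\;
\int_0^u\frac{\sigma\sinh\sigma s}{\cosh\sigma s+\cosh\delta u}\,ds
\qquad\text{for all }u\geq0 .
\end{equation}
For $0\leq\sigma\leq2$ this is evident: the left integrand has the larger numerator and the smaller denominator.

The form \eqref{eq:key} appears to be new, while the other ideas have known sources. The scalar condition, its necessity by testing on short intervals, and its reduction to one variable with hyperbolic functions come from \cite[Section 7]{MMR}; we reprove what we use. Parametrizing two functions by their quantiles goes back at least to Henstock and Macbeath \cite{HM}; see \cite[Section 4]{Gar}. Induction on the dimension is standard both there and for four-function theorems \cite{AD,KR}. For nonlinear coordinatewise maps and a single function on the right-hand side, a differential criterion of the same kind was given by Borell \cite{Bor}; see also \cite{Mar}. Discrete four-function inequalities were proved by transport in \cite{GRST,Slo}.

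Section~\ref{sec:def} fixes the conventions. Section~\ref{sec:criterion} reduces four-function inequalities to the scalar condition. Section~\ref{sec:means} checks that condition for power means and closes with the two theorems mentioned at the start.

\section{Definitions}\label{sec:def}

We write $|B|$ for the Lebesgue measure of $B$, and $\int f$ for the Lebesgue integral of $f$ over its domain. Since a marginal of an integrable function may be infinite at some points, we allow nonnegative functions to take the value $\infty$, with the usual rule $0\cdot\infty=0$.

\begin{defn}
A map $\Phi\colon(0,\infty)^2\to(0,\infty)$ is \emph{admissible} if it is $C^1$ and nondecreasing in each variable. For $x,y,\xi,\eta>0$ we put
\[
D\Phi(x,y;\xi,\eta)=\xi\,\partial_1\Phi(x,y)+\eta\,\partial_2\Phi(x,y).
\]
For $x,y\in(0,\infty)^d$, the vector $\Phi(x,y)$ has coordinates $\Phi(x_i,y_i)$.
\end{defn}

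Every $M_q$ with $q\in\mathbb R$ is admissible.

Beyond basic integration theory, we need only two theorems of Lebesgue \cite[Chapter 5]{Roy}. First, a nondecreasing real function $w$ on an interval has a finite derivative almost everywhere, and $\int_a^bw'\leq w(b)-w(a)$ for $a\leq b$ in that interval. Second, if $f$ is integrable on $(0,\infty)$, then $z\mapsto\int_0^zf$ has derivative $f(z)$ at almost every $z$.

\section{A one-dimensional transport proof of the scalar criterion}\label{sec:criterion}

We begin with two standard facts on monotone changes of variable. Neither requires the change of variable to be continuous.

\begin{lem}\label{lem:change}
Let $f\colon(0,\infty)\to[0,\infty]$ be Borel.
\begin{enumerate}
\item[(a)] If $w\colon(0,1)\to(0,\infty)$ is nondecreasing, then $\int_0^1f(w(t))\,w'(t)\,dt\leq\int f$.
\item[(b)] If $\int f=1$, there is an increasing $x\colon(0,1)\to(0,\infty)$ with $f(x(t))\,x'(t)=1$ for almost every $t$.
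\end{enumerate}
\end{lem}

\begin{proof}
(a) The left-hand side is $\int f\,d\mu$ for the Borel measure $\mu(B)=\int_{w^{-1}(B)}w'$. If $I$ is an interval, so is $w^{-1}(I)$, and $\int_a^bw'\leq w(b)-w(a)\leq|I|$ whenever $[a,b]\subset w^{-1}(I)$. Hence $\mu(I)\leq|I|$. Covering by countably many intervals gives $\mu(B)\leq|B|$ for every Borel set $B$.

(b) Let $F(z)=\int_0^zf$, and let $x(t)=\min\{z:F(z)=t\}$ be the quantile function. As $x(t)\leq z$ if and only if $t\leq F(z)$, the map $x$ pushes Lebesgue measure on $(0,1)$ forward to $f(z)\,dz$. In particular, preimages of null sets are null, so $F'(x(t))=f(x(t))<\infty$ for almost every $t$. Now differentiate the identity $F(x(t))=t$.
\end{proof}

For power means, the next statement is contained in \cite[Theorem 7.6]{MMR}.

\begin{thm}[Scalar criterion]\label{thm:criterion}
Let $\Phi,\Psi$ be admissible, and assume that
\begin{equation}\label{eq:scalar}
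D\Phi(x,y;\xi,\eta)\,D\Psi(x,y;\xi,\eta)\geq\xi\eta
\qquad\text{for all }x,y,\xi,\eta>0 .
\end{equation}
If $d\geq1$ and Lebesgue measurable functions $f_i\colon(0,\infty)^d\to[0,\infty]$ satisfy
\begin{equation}\label{eq:hyp}
f_1(x)f_2(y)\leq f_3(\Phi(x,y))\,f_4(\Psi(x,y))
\qquad\text{for all }x,y\in(0,\infty)^d,
\end{equation}
then $\int f_1\int f_2\leq\int f_3\int f_4$. Conversely, if this implication holds for indicators of compact intervals in dimension one, then \eqref{eq:scalar} holds.
\end{thm}

\begin{proof}
We may take the $f_i$ to be Borel. Indeed, this is achieved by setting $f_1=f_2=0$ and $f_3=f_4=\infty$ on a suitable Borel null set, which preserves \eqref{eq:hyp} and the integrals.

\emph{Dimension one.} Replacing $f_i$ by $\min(f_i,n)\mathbf 1_{(0,n)}$ for $i=1,2$ and using monotone convergence, we may assume that $\int f_1$ and $\int f_2$ are finite. If either is zero there is nothing to prove. Otherwise divide $f_1,f_3$ by $\int f_1$ and $f_2,f_4$ by $\int f_2$, so that $\int f_1=\int f_2=1$.

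Let $x(t)$ and $y(t)$ be given by Lemma~\ref{lem:change}(b) for $f_1$ and $f_2$. Then $x',y'>0$ almost everywhere, and the functions
\[
\varphi(t)=\Phi(x(t),y(t)),\qquad\psi(t)=\Psi(x(t),y(t))
\]
are nondecreasing. The chain rule and \eqref{eq:scalar} give $\varphi'\psi'\geq x'y'$ almost everywhere. Hence, by \eqref{eq:hyp},
\[
1=f_1(x)\,x'\cdot f_2(y)\,y'\leq f_3(\varphi)\,\varphi'\cdot f_4(\psi)\,\psi'
\qquad\text{almost everywhere on }(0,1).
\]
Take square roots and integrate. By Cauchy--Schwarz and Lemma~\ref{lem:change}(a),
\[
1\leq\int_0^1f_3(\varphi)\,\varphi'\,dt\int_0^1f_4(\psi)\,\psi'\,dt\leq\int f_3\int f_4 .
\]

\emph{Higher dimensions.} Let $d\geq2$ and put $g_i(s)=\int_{(0,\infty)^{d-1}}f_i(z,s)\,dz$. For fixed $s,t>0$, the sections
\[
f_1(\cdot,s),\qquad f_2(\cdot,t),\qquad f_3(\cdot,\Phi(s,t)),\qquad f_4(\cdot,\Psi(s,t))
\]
satisfy \eqref{eq:hyp} in dimension $d-1$. By induction, $g_1(s)g_2(t)\leq g_3(\Phi(s,t))\,g_4(\Psi(s,t))$. The one-dimensional case now applies to the $g_i$, and $\int g_i=\int f_i$ by Tonelli's theorem.

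\emph{The converse.} Given $x,y,\xi,\eta,\varepsilon>0$, put $\bar x=x+\varepsilon\xi$ and $\bar y=y+\varepsilon\eta$. By monotonicity, the indicators of
\[
[x,\bar x],\qquad[y,\bar y],\qquad[\Phi(x,y),\Phi(\bar x,\bar y)],\qquad[\Psi(x,y),\Psi(\bar x,\bar y)]
\]
satisfy \eqref{eq:hyp}. Therefore
\[
\varepsilon^2\xi\eta\leq\bigl(\Phi(\bar x,\bar y)-\Phi(x,y)\bigr)\bigl(\Psi(\bar x,\bar y)-\Psi(x,y)\bigr).
\]
Divide by $\varepsilon^2$ and let $\varepsilon\to0$.
\end{proof}

\section{The sharp range for power means}\label{sec:means}

It remains to decide when two power means satisfy the scalar condition.

\begin{lem}\label{lem:means}
Let $\alpha,\beta\in\mathbb R$. The pair $(\Phi,\Psi)=(M_\alpha,M_\beta)$ satisfies \eqref{eq:scalar} if and only if $0\leq\alpha+\beta\leq2$.
\end{lem}

\begin{proof}
Put $\sigma=\alpha+\beta$ and $\delta=\alpha-\beta$. The means are homogeneous of degree one and symmetric. So the inequality in \eqref{eq:scalar} is unaffected by rescaling $(x,y)$, by rescaling $(\xi,\eta)$, or by exchanging $(x,\xi)$ with $(y,\eta)$. We may thus assume $xy=\xi\eta=1$ and $x\geq y$, that is,
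\[
(x,y)=(e^u,e^{-u}),\qquad(\xi,\eta)=(xe^v,ye^{-v}),\qquad u\geq0,\quad v\in\mathbb R .
\]
At this point $M_q=(\cosh qu)^{1/q}$ for $q\neq0$, and $M_0=1$. For every real $q$, including $0$, we have
\begin{equation}\label{eq:formulas}
\log M_q=\int_0^u\tanh qs\,ds,
\qquad
DM_q=M_q\,\frac{x^{q-1}\xi+y^{q-1}\eta}{x^q+y^q}=M_q\,\frac{\cosh(qu+v)}{\cosh qu}.
\end{equation}
Since $2\cosh a\cosh b=\cosh(a+b)+\cosh(a-b)$, it follows that
\[
DM_\alpha\,DM_\beta=M_\alpha M_\beta\,
\frac{\cosh(\sigma u+2v)+\cosh\delta u}{\cosh\sigma u+\cosh\delta u}.
\]
As a function of $v$, this is smallest when $\sigma u+2v=0$. Hence \eqref{eq:scalar} is equivalent to
\begin{equation}\label{eq:log}
\log M_\alpha+\log M_\beta\geq\log\frac{\cosh\sigma u+\cosh\delta u}{1+\cosh\delta u}
\qquad\text{for all }u\geq0 .
\end{equation}
By \eqref{eq:formulas}, the left-hand side is the integral over $s\in[0,u]$ of
\[
\tanh\alpha s+\tanh\beta s=\frac{2\sinh\sigma s}{\cosh\sigma s+\cosh\delta s}.
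\]
The right-hand side is the integral over $s\in[0,u]$ of
\[
\frac{\partial}{\partial s}\log(\cosh\sigma s+\cosh\delta u)=\frac{\sigma\sinh\sigma s}{\cosh\sigma s+\cosh\delta u}.
\]
Thus \eqref{eq:log} is exactly \eqref{eq:key}.

If $0\leq\sigma\leq2$ and $0\leq s\leq u$, then $2\sinh\sigma s\geq\sigma\sinh\sigma s\geq0$ and $\cosh\delta s\leq\cosh\delta u$, so \eqref{eq:key} holds. Conversely, dividing \eqref{eq:key} by $u^2$ and letting $u\to0$ gives $\sigma/2\geq\sigma^2/4$, that is, $0\leq\sigma\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:criterion} to $(\Phi,\Psi)=(M_\alpha,M_\beta)$. If $\alpha+\beta\in[0,2]$, Lemma~\ref{lem:means} gives \eqref{eq:scalar}, and the integral inequality follows in every dimension. Otherwise \eqref{eq:scalar} fails, and the converse part of Theorem~\ref{thm:criterion} gives a counterexample made of indicators of four compact intervals.
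\end{proof}

\begin{rem}
The limiting pair $(\Phi,\Psi)=(\min,\max)$, which gives the continuous Ahlswede--Daykin theorem on the orthant, is covered by the same argument. In the direct part of Theorem~\ref{thm:criterion}, smoothness and \eqref{eq:scalar} served only to show that $\varphi'\psi'\geq x'y'$ almost everywhere. Let $t$ be a point where $x$, $y$ and $\varphi=\min(x,y)$ are differentiable, say with $x(t)\leq y(t)$. The nonnegative function $x-\varphi$ vanishes at $t$, so $\varphi'(t)=x'(t)$. Since $\psi=x+y-\varphi$, also $\psi'(t)=y'(t)$.
\end{rem}

\begin{rem}
For $\lambda\in(0,1)$, the maps $\Phi=\lambda x+(1-\lambda)y$ and $\Psi=(1-\lambda)x+\lambda y$ satisfy
\[
D\Phi\,D\Psi=\xi\eta+\lambda(1-\lambda)(\xi-\eta)^2\geq\xi\eta .
\]
So Theorem~\ref{thm:criterion} also yields the four-function inequality of Cordero-Erausquin and Maurey on the orthant.
\end{rem}

\begin{rem}
Along with Theorem~\ref{thm:main}, \cite[Corollary 7.11]{MMR} establishes an entropy inequality for the quadratic optimal coupling in $\mathbb R^d$. That additional statement is neither used nor reproved here, although Lemma~\ref{lem:means} can replace the scalar part of its proof.
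\end{rem}

\end{document}
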